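\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\MIL}{\mathsf{MIL}}
\newcommand{\MDL}{\mathsf{MDL}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NEXP}{\mathrm{NEXP}}
\newcommand{\SAT}{\textnormal{-SAT}}
\newcommand{\M}{\mathcal{M}}

\title{Satisfiability of Modal Independence Logic:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontinen, M\"uller, Schnoor and Vollmer showed that satisfiability for modal
independence logic $\MIL$ is $\NEXP$-complete. Their upper bound rests on the
complexity of the G\"odel--Kalm\'ar--Sch\"utte prefix class, and their lower
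bound on the complexity of modal dependence logic. We give a short proof that
uses neither. For the upper bound we fix the teams that witness the truth of a
formula, add every edge that its boxes permit, and delete duplicate worlds. The
lower bound takes one formula of modal depth one. The upper bound extends to all
uniformly first-order definable dependence atoms, with any quantifier prefix and
with equality.
\end{abstract}

\section{Introduction}

Whether two quantities are independent can only be seen from a collection of
observations. Logics of dependence and independence \cite{Vaa07,GV13} therefore
interpret their formulas in sets of states, known as \emph{teams}. In the modal
setting a team is a set of worlds of a Kripke model. V\"a\"an\"anen's modal
dependence logic $\MDL$ \cite{Vaa08} can say that one proposition is a function
of others throughout a team, and Sevenster \cite{Sev09} proved that its
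satisfiability problem is $\NEXP$-complete.

Kontinen, M\"uller, Schnoor and Vollmer \cite{KMSV14} introduced the stronger
\emph{modal independence logic} $\MIL$, whose atoms
\[
  \vec p \perp_{\vec r} \vec q
\]
say that, once the value of $\vec r$ is fixed, every value of $\vec p$ that
occurs in the team occurs together with every value of $\vec q$ that does. Their
main complexity theorem states that satisfiability remains $\NEXP$-complete.
Hardness is inherited from $\MDL$. For membership, formulas are translated into
existential second-order logic with a first-order part in the
G\"odel--Kalm\'ar--Sch\"utte class $[\exists^*\forall^2\exists^*]$. The real work
is then done by the classical, and far from easy, bound for that class
\cite{BGG97}.

In this paper we prove the theorem directly. Suppose that a formula holds, and
fix the team in which each subformula is evaluated. Among the conditions that
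tie these teams together, only one can be broken by a new edge: successors of
the team of $\Box\psi$ must lie in the team of $\psi$. So we add all edges that
respect this condition. After that, two worlds with the same valuation that lie
in the same teams are interchangeable, and one of them can be deleted. What
remains is small enough to be guessed. This is the whole upper bound, and it
uses no outside result. For the lower bound we need only a standard
$\NEXP$-complete problem to reduce from.

The closest earlier work is by L\"uck \cite{Luck17}, who developed filtration
for team semantics. He obtained the exponential model property for an
existential fragment of modal team logic, a logic with Boolean negation in which
independence atoms are definable. Accordingly, we claim as our contribution the
short route to small models, and not their existence. A filtration proof forms a
quotient, shows that truth in teams survives the passage to it, and then calls a
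model checking algorithm. Here no quotient is formed and no preservation theorem
for formulas is needed. The only induction in the upper bound is the one that
unfolds the semantics, and the unfolded conditions are also what the algorithm
checks. Deleting worlds has a further advantage over identifying them: we may
keep several copies. This lets us treat atoms that count, and it removes the
restriction on the quantifier prefix from the corresponding result of
\cite{KMSV14} on generalized atoms.

The ingredients are known. Naming the team of each subformula underlies the
translation in \cite{KMSV14}, and our witness conditions are those used by
Hella, Kuusisto, Meier and Vollmer \cite{HKMV} to translate modal inclusion logic
into a modal logic with converse and global modalities. The enlarged relation is
modelled on the relation of the canonical model and of the largest filtration in
ordinary modal logic \cite{BRV01}. Discarding duplicates is the classical small
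model argument for monadic first-order logic \cite{BGG97}. The lower bound starts
from dependency quantified Boolean formulas, as do the hardness proofs for $\MDL$
\cite{Sev09,LV13}. It avoids their binary trees by means of a chain of
independence atoms, a device taken from the dining cryptographers example in
\cite{KMSV14}.

\section{Modal Independence Logic}

\begin{definition}
The formulas of $\MIL$ are given by
\[
  \varphi ::= p \mid \overline p \mid \vec p\perp_{\vec r}\vec q \mid
  \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \Diamond\varphi \mid
  \Box\varphi ,
\]
where $p$ is a propositional variable and $\vec p,\vec q,\vec r$ are sequences of
variables. An empty subscript $\vec r$ is omitted.
\end{definition}

A \emph{Kripke model} $\M=(W,R,\pi)$ consists of a nonempty set $W$ of worlds, a
relation $R\subseteq W\times W$, and a map $\pi$ giving the set of variables true
in each world. A \emph{team} is a subset $T$ of $W$. We write $R(T)$ for the set
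of successors of members of $T$, and $w\equiv_{\vec p}w'$ if $w$ and $w'$ agree
on all variables in $\vec p$.

\begin{definition}
Truth in a team is defined as follows.
\[
\begin{array}{lcl}
\M,T\models p &\Leftrightarrow& p\in\pi(w)\text{ for all }w\in T,\\
\M,T\models \overline p &\Leftrightarrow& p\notin\pi(w)\text{ for all }w\in T,\\
\M,T\models \vec p\perp_{\vec r}\vec q &\Leftrightarrow&
  \text{for all }w,w'\in T\text{ with }w\equiv_{\vec r}w'
  \text{ there is }v\in T\\
 && \text{with }v\equiv_{\vec r}w,\ v\equiv_{\vec p}w\text{ and }
  v\equiv_{\vec q}w',\\
\M,T\models \psi\wedge\chi &\Leftrightarrow&
  \M,T\models\psi\text{ and }\M,T\models\chi,\\
\M,T\models \psi\vee\chi &\Leftrightarrow&
  \M,U\models\psi\text{ and }\M,V\models\chi\text{ for some }U,V
  \text{ with }U\cup V=T,\\
\M,T\models \Diamond\psi &\Leftrightarrow&
  \M,U\models\psi\text{ for some }U\subseteq R(T)\text{ that contains}\\
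 && \text{a successor of every }w\in T,\\
\M,T\models \Box\psi &\Leftrightarrow& \M,R(T)\models\psi .
\end{array}
\]
\end{definition}

The logic $\MDL$ has, in place of independence atoms, the dependence atoms
${=}(\vec r,p)$, which hold in $T$ if $w\equiv_{\vec r}w'$ implies
$w\equiv_p w'$ for all $w,w'\in T$. We record two standard facts.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[\textup{(a)}] The atoms ${=}(\vec r,p)$ and $p\perp_{\vec r}p$ are
  equivalent.
\item[\textup{(b)}] A formula built from literals by $\wedge$ and $\vee$ holds in
  a team if and only if it is classically true in each world of the team.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w\equiv_{\vec r}w'$. If some $v$ agrees on $p$ with both $w$ and $w'$,
then $w\equiv_p w'$. Conversely, if $w\equiv_p w'$, take $v=w$.
(b) Use induction on the formula. If $\psi\vee\chi$ is true in each world of
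$T$, then $T$ is the union of its worlds satisfying $\psi$ and its worlds
satisfying $\chi$. The other steps are immediate.
\end{proof}

\section{Complexity Results}

The empty team satisfies every formula. As usual, the satisfiability problem
therefore asks for a nonempty one.

\begin{quote}
\begin{tabular}{@{}ll}
\emph{Problem:} & $\MIL\SAT$\\
\emph{Input:} & A formula $\varphi$ of $\MIL$.\\
\emph{Question:} & Is $\M,T\models\varphi$ for some model $\M$ and some team
  $T\neq\emptyset$?
\end{tabular}
\end{quote}

The problem $\MDL\SAT$ is defined in the same way. We begin by unfolding the
truth definition. Let $S$ be the set of \emph{occurrences} of subformulas in
$\varphi$, that is, the nodes of its syntax tree, with literals and atoms as
leaves. Let $P$ be the set of variables in $\varphi$.

\begin{definition}
A \emph{witness} for $\varphi$ in $\M$ is a family $(T_\psi)_{\psi\in S}$ of
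teams that meets the following conditions at all occurrences of the forms shown.
\begin{enumerate}
\item[(W1)] If $\psi$ is a literal or an atom, then $\M,T_\psi\models\psi$.
\item[(W2)] $T_{\psi\wedge\chi}=T_\psi=T_\chi$, and
  $T_{\psi\vee\chi}=T_\psi\cup T_\chi$.
\item[(W3)] For $\Diamond\psi$: each world of $T_{\Diamond\psi}$ has a successor
  in $T_\psi$, and each world of $T_\psi$ has a predecessor in
  $T_{\Diamond\psi}$.\\
  For $\Box\psi$: each world of $T_\psi$ has a predecessor in $T_{\Box\psi}$.
\item[(W4)] For $\Box\psi$: all successors of worlds of $T_{\Box\psi}$ lie in
  $T_\psi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:witness}
$\M,T\models\varphi$ if and only if $\varphi$ has a witness in $\M$ with
$T_\varphi=T$.
\end{lemma}

\begin{proof}
For $\Box\psi$, conditions (W3) and (W4) together say that
$T_\psi=R(T_{\Box\psi})$. For $\Diamond\psi$, condition (W3) says that $T_\psi$
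is an admissible choice of $U$ in the truth definition. So if
$\M,T\models\varphi$, put $T_\varphi=T$ and descend the syntax tree, giving the
children of each node the teams that the truth definition provides. Conversely,
given a witness, induction from the leaves shows that $\M,T_\psi\models\psi$ for
all $\psi\in S$.
\end{proof}

Each condition has at most three nested quantifiers over worlds. In a finite
model a witness can thus be checked in time polynomial in the size of $\M$ and
$\varphi$. In particular, model checking for $\MIL$ is in $\NP$, as shown in
\cite{KMSV14}.

We turn to the lower bound for satisfiability. A \emph{dependency quantified
Boolean formula} (DQBF) consists of variables $x_1,\dots,x_n$ ($n\ge1$) and
$y_1,\dots,y_m$, subsequences $\vec z_1,\dots,\vec z_m$ of $(x_1,\dots,x_n)$, and
a propositional formula $\theta$ in these variables, in negation normal form. It
is \emph{true} if there are Boolean functions $f_1,\dots,f_m$ such that every
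assignment to $x_1,\dots,x_n$, extended by $y_j=f_j(\vec z_j)$, satisfies
$\theta$.

\begin{proposition}[\cite{PRA01}]
Deciding whether a DQBF is true is $\NEXP$-complete under polynomial-time
many-one reductions.
\end{proposition}

\begin{lemma}\label{lem:hard}
$\MIL\SAT$ is $\NEXP$-hard, even for formulas of modal depth one.
\end{lemma}

\begin{proof}
Given a DQBF, construct in polynomial time the formula
\[
  \varphi \;=\; \bigwedge_{i=1}^n(\Diamond x_i\wedge\Diamond\overline{x_i})
  \;\wedge\;\Box\Bigl(\,\bigwedge_{i=2}^n (x_1,\dots,x_{i-1})\perp x_i
  \;\wedge\;\bigwedge_{j=1}^m y_j\perp_{\vec z_j}y_j\;\wedge\;\theta\Bigr).
\]
Suppose that $f_1,\dots,f_m$ make the DQBF true. Take a world $w$ with one
successor for each assignment to $x_1,\dots,x_n$, and put $y_j=f_j(\vec z_j)$ in
each successor. Since all assignments to the $x_i$ occur, the diamonds hold in
$\{w\}$ and the atoms $(x_1,\dots,x_{i-1})\perp x_i$ hold in $R(\{w\})$. The other
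conjuncts under the box hold by Lemma~\ref{lem:basic}.

Conversely, let $\M,T\models\varphi$ with $T\ne\emptyset$. By the diamonds, each
$x_i$ takes both values in $R(T)$. If all assignments to $x_1,\dots,x_{i-1}$
occur in $R(T)$, the atom $(x_1,\dots,x_{i-1})\perp x_i$ therefore gives all
assignments to $x_1,\dots,x_i$. Hence all assignments to $x_1,\dots,x_n$ occur.
By Lemma~\ref{lem:basic}, each $y_j$ is a function $f_j$ of $\vec z_j$ on $R(T)$,
and $\theta$ is true in every world of $R(T)$. So the DQBF is true.
\end{proof}

The upper bound comes from the next lemma. Put $N=|S|+|P|$, so that
$N\le 2|\varphi|$.

\begin{lemma}\label{lem:small}
If $\varphi$ is satisfiable, then it has a witness with $T_\varphi\neq\emptyset$
in a model with at most $2^N$ worlds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:witness} there is a witness with $T_\varphi\ne\emptyset$ in
some model $(W,R,\pi)$.

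\emph{Step 1: add edges.} Let
\[
  R'=\{(w,v)\in W\times W \mid \text{for all }\Box\psi\in S,\
  w\in T_{\Box\psi}\text{ implies }v\in T_\psi\}.
\]
Condition (W4) says that $R\subseteq R'$. The same teams form a witness in
$(W,R',\pi)$: conditions (W1) and (W2) do not mention edges, (W3) is preserved
when edges are added, and (W4) holds by the definition of $R'$.

\emph{Step 2: delete duplicates.} Call two worlds \emph{twins} if they agree on
$P$ and lie in the same teams $T_\psi$. There are at most $2^N$ classes of twins.
By the definition of $R'$, twins have the same $R'$-successors and the same
$R'$-predecessors. Keep one world from each class, and restrict $R'$, $\pi$ and
all the teams to the worlds kept.

Conditions (W2) and (W4), and (W1) for literals, are universal statements about
worlds, so they remain true. The other requirements are (W3), (W1) for
independence atoms, and $T_\varphi\ne\emptyset$. Each of them asks for a world in
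a given team, possibly with a given successor, predecessor or values on $P$. Such
a world existed before the deletion, and its surviving twin serves equally well.
\end{proof}

\begin{theorem}\label{thm:upper}
$\MIL\SAT$ can be decided in nondeterministic time $2^{O(|\varphi|)}$.
\end{theorem}

\begin{proof}
Guess a model over the variables $P$ with at most $2^N$ worlds, together with
teams $(T_\psi)_{\psi\in S}$. Accept if they form a witness and
$T_\varphi\ne\emptyset$. This takes time polynomial in $2^N$ and $|\varphi|$. If
the algorithm accepts, then $\varphi$ is satisfiable by Lemma~\ref{lem:witness}.
If $\varphi$ is satisfiable, then some guess is accepted by
Lemma~\ref{lem:small}.
\end{proof}

Together with Lemma~\ref{lem:hard} this gives the theorem of \cite{KMSV14}.

\begin{corollary}
$\MIL\SAT$ is $\NEXP$-complete.
\end{corollary}

Lemma~\ref{lem:basic}(a) also yields Sevenster's upper bound \cite{Sev09}.

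\begin{corollary}
$\MDL\SAT$ is in $\NEXP$.
\end{corollary}

\section{Generalized Dependency Notions}

Step~1 above makes the accessibility relation a Boolean combination of unary
predicates. What is left is a problem of monadic first-order logic, which explains
why no bound on quantifier prefixes was needed. The same holds for other atoms.

\begin{definition}[cf.~\cite{KMSV14}]
A generalized dependence atom $D$ is \emph{uniformly first-order definable} if,
in time polynomial in $k$, one can compute a first-order sentence $\delta_k$ over
unary predicates $A_1,\dots,A_k$ with the following property. We have
$\M,T\models D(p_1,\dots,p_k)$ if and only if $\delta_k$ holds in the structure
with universe $T$ and $A_i=\{w\in T\mid p_i\in\pi(w)\}$. Equality may occur in
$\delta_k$, and the universe may be empty. We write $\ML(D)$ for the logic with
$D$ in place of the independence atom.
\end{definition}

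In \cite{KMSV14} satisfiability for $\ML(D)$ is placed in $\NEXP$ when the
$\delta_k$ belong to the class $[\exists^*\forall^2\exists^*]$ without equality.
Both restrictions can be dropped.

\begin{corollary}
If $D$ is uniformly first-order definable, then $\ML(D)\SAT$ is in $\NEXP$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:witness} and Step~1 are unchanged, since the truth of an atom does
not depend on the edges. Let $q\ge1$ be the least bound on the quantifier ranks
of the sentences $\delta_k$ needed for $\varphi$. It is polynomial in
$|\varphi|$. In Step~2, keep $q$ worlds from each class of twins, or the whole
class if it has fewer.

Only (W1) for an atom $\psi=D(p_1,\dots,p_k)$ needs a new argument. The team
$T_\psi$ is a union of classes of twins. Consider the $q$-round
Ehrenfeucht--Fra\"iss\'e game between the structures on $T_\psi$ before and after
the deletion. Duplicator answers a repeated element as before, and a new element
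by an unused member of the same class. This is always possible, since each class
has either the same size on both sides or at least $q$ members on both. Twins
agree on $P$, so Duplicator wins. Hence the two structures satisfy the same
sentences of quantifier rank at most $q$ \cite{Lib04}, and (W1) is preserved.

It therefore suffices to guess a witness in a model with at most $q2^N$ worlds.
Evaluating $\delta_k$ by exhaustive search takes time
$(q2^N)^{O(q)}\cdot|\delta_k|^{O(1)}$, which is $2^{|\varphi|^{O(1)}}$.
\end{proof}

\section{Conclusion and Open Questions}

The $\NEXP$ upper bound for modal independence logic follows from two operations
on a model, adding edges and deleting duplicate worlds. The matching lower bound
holds at modal depth one. The same two operations handle every uniformly
first-order definable atom. Each of them has a limitation, which suggests a
question about the method.

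\begin{enumerate}
\item Adding edges may destroy properties of the frame, such as transitivity. For
  which frame classes can Step~1 be adapted?
\item In strict team semantics (see \cite{HKMV}), a diamond selects exactly one
  successor for each world, so the number of twins matters. Is there an equally
  short argument in that setting?
\end{enumerate}

\end{document}
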